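\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\re}{Re}

\title[Existence of almost complex blow-ups]{A necessary and sufficient condition for almost complex blow-ups, and almost K\"ahler metrics on them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
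Let $(M,J)$ be an almost complex manifold and let $Y$ be an almost complex submanifold of complex codimension at least $2$. We prove that an almost complex blow-up along $Y$ exists if and only if, along $Y$, the $(1,0)$-part of every iterated bracket of $(0,1)$-vector fields is tangent to $Y$. The blow-up is then unique. At a point, the condition says that the Nijenhuis tensor and all its antiholomorphic derivatives vanish there. We prove that the blow-up at a point of a compact almost K\"ahler $4$-manifold is almost K\"ahler whenever it exists. In every dimension $2n\geq 6$ this is false, even under the line condition of Hind, Sferruzza and Tomassini.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Blowing up a complex manifold $M$ along a complex submanifold $Y$ of codimension $r\geq2$ replaces each point of $Y$ by the projective space of its normal directions. Over an open set $\mathcal U$ where $Y$ is cut out by holomorphic coordinates $z=(z_1,\dots,z_r)$, the result is
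\begin{equation}\label{model}
\mathcal B=\big\{(p,[v])\in\mathcal U\times\PP^{r-1}(\C)\ \big|\ z(p)\in\C v\big\}.
\end{equation}
The blow-up of a compact K\"ahler manifold is again K\"ahler (see \cite{V}).

Now let $(M,J)$ be an almost complex manifold of dimension $2n$, with Nijenhuis tensor $N_J$. One can still form \eqref{model} from smooth functions $z_j$ and lift $J$ away from the exceptional set, but the lift need not extend smoothly. When $Y$ is a point $x$, Usher \cite[Section 6]{U} showed that there is always a Lipschitz extension in a suitable atlas. The smooth problem was studied by Hind, Sferruzza and Tomassini \cite{HST}. They say that $J$ satisfies the \emph{line condition} at $x$ if there is a chart centred at $x$ in which, at every point $z$, the structure $J$ equals $i$ on the line $\C z$ and on the quotient $\C^n/\C z$. They prove that the line condition is sufficient for a blow-up to exist, and that blow-ups at a point are unique. In dimension $4$ they prove that $N_J(x)=0$ is necessary, and that under the line condition the blow-up of a compact almost K\"ahler manifold is almost K\"ahler.

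In this paper we find the exact condition for existence, in all dimensions and for all smooth centres, and we determine in which dimensions blowing up a point preserves the almost K\"ahler property. Throughout, manifolds and maps are smooth, and $Y$ is a non-empty almost complex submanifold of complex codimension $r$, closed as a subset of $M$.

\begin{definition}\label{def-blowup}
Let $r\geq 2$. A \emph{modification with centre $Y$} is a pseudoholomorphic map $\pi:(\tilde M,\tilde J)\to(M,J)$ between manifolds of the same dimension such that $E=\pi^{-1}(Y)$ is nowhere dense, $\pi:\tilde M\setminus E\to M\setminus Y$ is a bijection, and $\pi^{-1}(y)$ has more than one point for every $y\in Y$. It is an \emph{almost complex blow-up along $Y$} if moreover $E$ is a submanifold and $\pi:E\to Y$ is a submersion whose fibres are pseudoholomorphically embedded copies of $\PP^{r-1}(\C)$.
\end{definition}

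For $Y=\{x\}$ this is the blow-up of \cite[Definition 1.1]{HST}, with the embedding of $\PP^{n-1}(\C)$ taken to be pseudoholomorphic. If that embedding is only smooth one still has a modification, so the theorem below covers both readings.

\begin{definition}\label{def-bracket}
An \emph{iterated bracket} is a local complex vector field $V=[W_1,[W_2,\dots[W_{k-1},W_k]\dots]]$, where $k\geq1$ and the $W_i$ are of type $(0,1)$. We say that $J$ satisfies the \emph{bracket condition along $Y$} if
$$V(y)\in T^{0,1}_yM+T_yY\otimes\C$$
for every $y\in Y$ and every iterated bracket $V$ defined near $y$.
\end{definition}

Our main result is the following (see Theorems \ref{main} and \ref{uniqueness}).

\begin{theorem*}
Let $r\geq2$. The following are equivalent: there is an almost complex blow-up along $Y$; there is a modification with centre $Y$; the bracket condition holds along $Y$. The blow-up is unique.

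For $Y=\{x\}$, these conditions hold if and only if the components of $N_J$ in a complex frame, as a map $\Lambda^2T^{0,1}M\to T^{1,0}M$, vanish at $x$ together with their derivatives of all orders along $(0,1)$-vector fields.
\end{theorem*}

The criterion lies strictly between the two conditions of \cite{HST}. The line condition is not necessary, and no finite order of vanishing of $N_J$ is sufficient.

In dimension $4$ we remove the line condition from the almost K\"ahler theorem of \cite{HST} and prescribe the cohomology class (see Theorem \ref{AK4}).

\begin{theorem*}
Let $(M,J,\omega)$ be a compact almost K\"ahler $4$-manifold which has an almost complex blow-up $\sigma:(\tilde M,\tilde J)\to(M,J)$ at $x$. For all small $\varepsilon>0$ the class $\sigma^*[\omega]-\varepsilon\PD[E]$ contains a $\tilde J$-compatible symplectic form.
\end{theorem*}

The existence of some compatible form can also be deduced from the recent preprint \cite{O}, which answers Donaldson's question on tamed and compatible structures (see Remark \ref{tamed}). Our proof does not use it. The restriction on the dimension is essential (see Theorems \ref{local-failure} and \ref{global-failure}).

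\begin{theorem*}
Let $(M,\omega)$ be any symplectic manifold of dimension $2n\geq6$ and let $x\in M$. There is an $\omega$-compatible $J$ which satisfies the line condition at $x$ and whose blow-up at $x$ has no compatible symplectic form. There is also an $\omega$-compatible $J$, real analytic near $x$, whose blow-up at $x$ exists and is not even locally compatible with a symplectic form.
\end{theorem*}

Several tools come from earlier work. Iterated brackets of $(0,1)$-fields were used by Mu\v skarov \cite{Mu} to study holomorphic functions, and Lemma \ref{nagano} is a formal version of Nagano's theorem on integral manifolds \cite{N}. Critical sets of pseudoholomorphic maps and maps of degree one were studied, mainly in dimension $4$, by Zhang \cite{Z} and by Chen and Zhang \cite{CZ}. In dimension $4$ we follow the strategy of \cite{HST}, which goes back to Taubes \cite{T}, of correcting a closed form with small anti-invariant part. The elliptic operator that we use for this appears in \cite{L,DZ}.

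The paper is organized as follows. Section \ref{sec-blowup} proves sufficiency, necessity and uniqueness, in this order. Section \ref{sec-examples} compares the bracket condition with the conditions of \cite{HST} on examples. Section \ref{sec-4} treats almost K\"ahler $4$-manifolds, and Section \ref{sec-2n} contains the counterexamples in higher dimension.

\section{Almost complex blow-ups of almost complex manifolds along a submanifold}\label{sec-blowup}

Functions are complex valued, and $\del f$, $\dbar f$ denote the $(1,0)$- and $(0,1)$-parts of $df$. We call $z_1,\dots,z_r$ \emph{defining functions} for $Y$ on $\mathcal U$ if $z:\mathcal U\to\C^r$ is a submersion with zero set $Y\cap\mathcal U$. We call them \emph{adapted} if
\begin{equation}\label{adapted}
\dbar z_j=\sum_{k=1}^r z_k\,\alpha_{jk}
\end{equation}
for smooth $(0,1)$-forms $\alpha_{jk}$. Let $\I_Y$ be the sheaf of functions $f$ such that
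$$W_1\cdots W_kf=0\ \text{ on }Y\qquad\text{for all $k\geq0$ and all $(0,1)$-fields }W_1,\dots,W_k.$$
It is a sheaf of ideals, and it is preserved by $(0,1)$-fields. Adapted defining functions belong to $\I_Y$, because \eqref{adapted} says that the ideal they generate is preserved by $(0,1)$-fields.

Since $Y$ is almost complex, it has local defining functions $\zeta_j$ whose differentials are of type $(1,0)$ along $Y$. Given such functions, complete them by real functions $t$ to a chart $(\zeta,t)$, and choose $(0,1)$-fields $\bar L_1,\dots,\bar L_r$ with $\bar L_j\bar\zeta_k=\delta_{jk}$ on $Y$. Along $Y$ the field $\bar L_j-\del/\del\bar\zeta_j$ is tangent to $Y$. Writing $\bar L^\gamma=\bar L_1^{\gamma_1}\cdots\bar L_r^{\gamma_r}$, we therefore have
\begin{equation}\label{leading}
\bar L^\gamma h=\del_{\bar\zeta}^{\gamma}h\ \text{ on }Y\qquad\text{if $h=O(|\zeta|^m)$ and $|\gamma|\leq m$.}
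\end{equation}

\begin{lemma}\label{generators}
Let $r\geq1$. If $z_1,\dots,z_r$ are defining functions for $Y$ which belong to $\I_Y$, then they generate $\I_Y$ and are adapted.
\end{lemma}

\begin{proof}
The $dz_j$ are of type $(1,0)$ along $Y$, so we may take $\zeta=z$. Let $f\in\I_Y$ have Taylor series $\sum f_{\beta\gamma}(t)z^\beta\bar z^\gamma$ along $Y$. By Borel's lemma there are smooth $g_j$ such that $h=f-\sum z_jg_j$ has Taylor series $\sum f_{0\gamma}(t)\bar z^\gamma$. Since $h\in\I_Y$, induction on $|\gamma|$ and \eqref{leading} give $f_{0\gamma}=0$ for all $\gamma$. Thus $h$ is flat along $Y$, and $h=\sum z_j(\bar z_jh/|z|^2)$ with smooth coefficients. So the $z_j$ generate. Applying this to $Wz_j\in\I_Y$, for $W$ in a frame of $T^{0,1}M$, gives \eqref{adapted}.
\end{proof}

\begin{lemma}\label{nagano}
If the bracket condition holds, then $Y$ has adapted defining functions near each of its points.
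\end{lemma}

\begin{proof}
By \eqref{leading} we can choose functions $c_{j\gamma}(t)$, by induction on $|\gamma|\geq2$, so that any $z_j$ with Taylor series $\zeta_j+\sum c_{j\gamma}(t)\bar\zeta^\gamma$ along $Y$ satisfies
\begin{equation}\label{ordered}
\bar L^\gamma z_j=0\ \text{ on }Y\qquad\text{for all }\gamma .
\end{equation}
Such $z_j$ exist by Borel's lemma, and they are defining functions near the given point.

Let $\mathfrak L$ be the complex linear span of the iterated brackets. By the Jacobi identity it is closed under brackets. We claim that $V_1\cdots V_kz_j=0$ on $Y$ for all $V_i\in\mathfrak L$. This holds for $k=0$. Assume it for words of length less than $k$, fix $y\in Y$, and put
$$Q(V_1,\dots,V_k)=(V_1\cdots V_kz_j)(y).$$
Exchanging two adjacent fields changes $Q$ by a word of length $k-1$, so $Q$ is symmetric. Since $V_2\cdots V_kz_j$ vanishes on $Y$, the value of $Q$ depends only on the class of $V_1(y)$ modulo $T_yY\otimes\C$. By symmetry the same is true for every argument. By the bracket condition, each of these classes is a linear combination of the classes of $\bar L_1(y),\dots,\bar L_r(y)$. Hence $Q=0$ by symmetry and \eqref{ordered}.

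The claim gives $z_j\in\I_Y$, and Lemma \ref{generators} applies.
\end{proof}

\begin{theorem}\label{existence}
Let $r\geq2$. If $Y$ has adapted defining functions near each of its points, then there is an almost complex blow-up along $Y$.
\end{theorem}

\begin{proof}
For each adapted system $z$ form the manifold $\mathcal B$ of \eqref{model}. By Lemma \ref{generators}, two adapted systems are locally related by $z'=Gz$ with $G$ a smooth matrix. Along $Y$ we have $dz'=G\,dz$, so $G$ is invertible near $Y$. The map $(p,[v])\mapsto(p,[G(p)v])$ is a diffeomorphism between the two models, and it is the only continuous map between them which covers the identity. So the models glue with $M\setminus Y$ to a manifold $\tilde M$ with a projection $\sigma:\tilde M\to M$. Off $E=\sigma^{-1}(Y)$ put $\tilde J=\sigma^*J$. We show that $\tilde J$ extends smoothly.

Up to renumbering, a chart of $\tilde M$ is $(u,w_2,\dots,w_r,t)$, where $z_j=uw_j$, $w_1=1$ and $E=\{u=0\}$. Choose $(1,0)$-forms $\theta_{r+1},\dots,\theta_n$ on $M$ which restrict to a frame of $\Lambda^{1,0}Y$. Together with the $\del z_j$ they form a frame of $\Lambda^{1,0}M$ near $Y$. By \eqref{adapted}, off $E$ the $(1,0)$-forms of $\tilde J$ are spanned by the $\sigma^*\theta_a$ and
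\begin{align*}
\sigma^*\del z_1&=du-u\sum_kw_k\,\sigma^*\alpha_{1k},\\
u^{-1}(\sigma^*\del z_j-w_j\,\sigma^*\del z_1)&=dw_j-\sum_kw_k(\sigma^*\alpha_{jk}-w_j\,\sigma^*\alpha_{1k}),\qquad 2\leq j\leq r.
\end{align*}
These $n$ forms are smooth across $E$. At a point of $E$, every $1$-form pulled back from $M$ lies in the span of $du,d\bar u,dt$, and this span is generated by $du$, the $\sigma^*\theta_a$ and their conjugates. Hence the $n$ forms and their conjugates are a coframe, and they define a smooth extension of $\tilde J$. The map $\sigma$ is pseudoholomorphic by continuity. On a fibre of $E\to Y$ the $n$ forms restrict to $dw_j$ or to $0$, so the fibre is a pseudoholomorphically embedded $\PP^{r-1}(\C)$.
\end{proof}

\begin{rem}
The coordinates of a chart satisfying the line condition are adapted. Indeed, the condition on the quotient says that $z\mapsto[z]\in\PP^{n-1}(\C)$ is pseudoholomorphic, so $z_j\dbar z_k=z_k\dbar z_j$. Thus the Taylor series of $\dbar z_j$ is divisible by $z_j$, and \eqref{adapted} follows as in Lemma \ref{generators}. So Theorem \ref{existence} contains the existence theorem of \cite{HST} for the line condition.
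\end{rem}

We turn to necessity. Let $\pi:(\tilde M,\tilde J)\to(M,J)$ be pseudoholomorphic, with $\dim\tilde M=\dim M$. Given nowhere zero local $(n,0)$-forms $\Omega$ and $\tilde\Omega$, define the Jacobian $\delta$ by $\pi^*\Omega=\delta\,\tilde\Omega$. Its zero set is the critical set of $\pi$. The $(n,1)$-parts of $d\Omega$ and $d\tilde\Omega$ have the form $\alpha\wedge\Omega$ and $\tilde\alpha\wedge\tilde\Omega$, with $\alpha,\tilde\alpha$ of type $(0,1)$. Since $\pi^*$ preserves types,
\begin{equation}\label{jacobian}
\dbar\delta=\delta\,(\pi^*\alpha-\tilde\alpha).
\end{equation}
We shall use Aronszajn's theorem \cite{A} in the following form. Let $P$ be a second order elliptic operator with smooth real coefficients on a connected domain, and let $g$ be a smooth vector valued function with $|Pg|\leq C(|g|+|dg|)$. If $g$ vanishes to infinite order at one point, then $g\equiv0$.

\begin{lemma}\label{zeros}
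Let $g$ be a function on an almost complex manifold with $\dbar g=g\alpha+\bar g\beta$, for smooth $(0,1)$-forms $\alpha,\beta$. Assume that $Z=g^{-1}(0)$ is nowhere dense.
\begin{enumerate}
\item[i)] At each $p\in Z$ the function $g$ vanishes to a finite order $a(p)$, and its leading Taylor polynomial is holomorphic on the tangent space at $p$.
\item[ii)] The set $Z^\circ$ of points of $Z$ near which $a$ is constant on $Z$ is open and dense in $Z$. It is an almost complex submanifold of complex codimension $1$. Near each of its points there is a chart $(u,s)\in\C\times\R^{2n-2}$ with $Z=\{u=0\}$, with $du$ of type $(1,0)$ along $Z$, and with
\begin{equation}\label{normalform}
g=c(s)u^a+O(|u|^{a+1}),\qquad c(s)\neq0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
i) For a frame $L_j=X_j-iJX_j$ of $(1,0)$-fields, the operator $\sum L_j\bar L_j$ differs from the real elliptic operator $\sum(X_j^2+(JX_j)^2)$ by first order terms. So Aronszajn's theorem applies, and $a=a(p)$ is finite. Take coordinates $\zeta$ centred at $p$ in which $J(p)=i$. The terms of degree $a-1$ in the equation say that the $\del/\del\bar\zeta_j$ annihilate the leading polynomial.

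ii) The function $a$ is upper semicontinuous. In any non-empty open subset of $Z$, a point where $a$ is minimal therefore lies in $Z^\circ$. Let $p\in Z^\circ$. By i) there is a $(1,0)$-field $L$ with $L^ag(p)\neq0$. Put $u=L^{a-1}g$. At every point of $Z$ near $p$, the function $u$ vanishes, and $du$ is non-zero and complex linear by i). Complete $u$ to a chart $(u,s)$ centred at $p$ such that $\ker ds_p$ is the complex line determined by $L(p)$.

Then $g(u,0)=cu^a+O(|u|^{a+1})$ with $c\neq0$. So $g(\cdot,s)$ has winding number $a>0$ on a small circle $|u|=\varepsilon$, first for $s=0$ and then for all small $s$. It thus has a zero inside the circle, which can only be $u=0$. Hence $Z=\{u=0\}$ near $p$. Finally $g$ vanishes to order exactly $a$ at each point of $\{u=0\}$, with holomorphic leading polynomial, and this gives \eqref{normalform}.
\end{proof}

\begin{lemma}\label{injective}
An injective pseudoholomorphic map $\pi$ between manifolds of the same dimension has no critical points.
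\end{lemma}

\begin{proof}
The critical set $Z$ is nowhere dense by the constant rank theorem. Suppose that it is not empty, and apply Lemma \ref{zeros} to $\delta$. On some open subset of $Z^\circ$ the map $\pi|_Z$ has constant rank, so it is an immersion there. By invariance of domain $\pi$ is a homeomorphism onto an open set. After restricting to a small open set we may therefore assume that $Z$ and $Z'=\pi(Z)$ are almost complex hypersurfaces, and that $Z'$ has a defining function $f$ with $df$ of type $(1,0)$ along $Z'$.

Since $\dbar f$ vanishes on $Z'$, we have $\dbar f=f\alpha+\bar f\beta$. So Lemma \ref{zeros} applies to $g=f\circ\pi$, whose zero set is $Z$. At points of $Z$ the image of $d\pi$ is a proper complex subspace containing $TZ'$, hence equal to $TZ'$. Thus $dg=0$ along $Z$, and \eqref{normalform} holds for $g$, near some point of $Z$, with $a\geq2$. In a small neighbourhood $U$ of this point, the winding number of $g$ along every loop in $U\setminus Z$ is divisible by $a$. But $\pi(U)\setminus Z'$ contains a loop along which $f$ has winding number $1$. This is a contradiction.
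\end{proof}

The next lemma is the key step. Lifting an iterated bracket creates only antiholomorphic poles, while lifting a $(1,0)$-field creates only holomorphic ones.

\begin{lemma}\label{bounded}
Let $\pi:\tilde M\to M$ be a pseudoholomorphic map between manifolds of the same dimension, with nowhere dense critical set $Z$. Let $V$ be an iterated bracket on $M$. Then the vector field $(d\pi)^{-1}V^{1,0}$, defined off $Z$, is bounded near every point of $Z^\circ$ over the domain of $V$.
\end{lemma}

\begin{proof}
The determinant of $d\pi$ is $\delta$ on $T^{1,0}$ and $\bar\delta$ on $T^{0,1}$. By Cramer's rule the lift of a $(0,1)$-field is $\bar\delta^{-1}$ times a smooth field. The class of fields which are a power of $\bar\delta^{-1}$ times a smooth field is closed under brackets. So $\bar\delta^k(d\pi)^{-1}V$ extends smoothly for some $k$, and so does its $(1,0)$-part $\bar\delta^k(d\pi)^{-1}V^{1,0}$. By Cramer's rule again, $\delta\,(d\pi)^{-1}V^{1,0}$ extends smoothly.

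Thus each coefficient $h$ of $(d\pi)^{-1}V^{1,0}$ satisfies $\delta h=f_1$ and $\bar\delta^kh=f_2$, with $f_1,f_2$ smooth, and
$$\bar\delta^kf_1=\delta f_2$$
everywhere. Write $\delta$ as in \eqref{normalform}. If $f_1$ is not flat at a point of $Z^\circ$, a comparison of leading Taylor polynomials shows that $u^a$ divides $\bar u^{ak}$ times the leading polynomial of $f_1$. Since $u$ and $\bar u$ are coprime in the polynomial ring, $u^a$ divides that leading polynomial. So $f_1$ vanishes to order at least $a$ at every point of $\{u=0\}$. Hence $f_1=O(|u|^a)$, and $h=f_1/\delta$ is bounded.
\end{proof}

\begin{theorem}\label{necessity}
If there is a modification with centre $Y$, then the bracket condition holds along $Y$.
\end{theorem}

\begin{proof}
Let $\pi$ be the modification and $Z$ its critical set. By Lemma \ref{injective}, $\pi:\tilde M\setminus E\to M\setminus Y$ is a diffeomorphism, so $Z\subset E$. Each fibre over $Y$ meets $Z$, since two regular points in the same fibre would contradict injectivity off $E$. Thus $\pi(Z)=Y$. Let $Z^*\subset Z^\circ$ be the open dense set on which $\pi|_{Z^\circ}$ has locally constant rank. Then $\pi(Z^*)$ is dense in $Y$.

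Let $V$ be an iterated bracket and $X=2\re V^{1,0}$. As $Y$ is almost complex, we must prove that $X$ is tangent to $Y$. It is enough to do this at $y=\pi(p)$ with $p\in Z^*$. Fix a Riemannian metric on $\tilde M$. By Lemma \ref{bounded}, $|(d\pi)^{-1}X|\leq C$ on $U\setminus E$ for a relatively compact neighbourhood $U$ of $p$. Since $\dim Z^*=2n-2>\dim Y$, there is a point $q\in U$ with $q\neq p$ and $\pi(q)=y$.

Suppose that $X(y)\notin T_yY$, and let $\varphi_t$ be the flow of $X$. For small $t>0$ we have $\varphi_t(y)\notin Y$. Fix such a $t$. The points whose trajectory meets $Y$ during $[0,t]$ form a null set, so there are points $p_\nu\to p$ such that the trajectories of $\pi(p_\nu)$ avoid $Y$ during $[0,t]$. Their lifts have speed at most $C$ while they remain in $U$. If $t$ is small, in a way which does not depend on $\nu$, they do remain in $U$. Letting $\nu\to\infty$ we obtain
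$$\operatorname{dist}\big(p,\pi^{-1}(\varphi_t(y))\big)\leq Ct .$$
The same holds for $q$. So $\operatorname{dist}(p,q)\leq2Ct$ for all small $t$, a contradiction.
\end{proof}

For a frame $L_1,\dots,L_n$ of $T^{1,0}M$, write $[\bar L_b,\bar L_c]^{1,0}=\sum_aN^a_{bc}L_a$. Up to a constant factor, the $N^a_{bc}$ are the components of $N_J$.

\begin{theorem}\label{main}
Let $r\geq2$. The following are equivalent.
\begin{enumerate}
\item[a)] There is an almost complex blow-up along $Y$.
\item[b)] There is a modification with centre $Y$.
\item[c)] The bracket condition holds along $Y$.
\item[d)] $Y$ has adapted defining functions near each of its points.
\end{enumerate}
If $Y=\{x\}$, they are also equivalent to the following.
\begin{enumerate}
\item[e)] $(W_1\cdots W_kN^a_{bc})(x)=0$ for all $a,b,c$, all $k\geq0$ and all $(0,1)$-fields $W_1,\dots,W_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
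The implication a)$\Rightarrow$b) is trivial. The implications b)$\Rightarrow$c)$\Rightarrow$d)$\Rightarrow$a) are Theorem \ref{necessity}, Lemma \ref{nagano} and Theorem \ref{existence}.

Condition e) says that $N^a_{bc}\in\I_x$. Assume d). Both $[\bar L_b,\bar L_c]$ and its $(0,1)$-part preserve $\I_x$, so $\sum_aN^a_{bc}L_az_j\in\I_x$. The matrix $(L_az_j)$ is invertible near $x$, and e) follows. Conversely, assume e). The vector fields whose $(1,0)$-part has coefficients in $\I_x$ include the $(0,1)$-fields and are stable under brackets with $(0,1)$-fields. So they include all iterated brackets, which gives c).
\end{proof}

\begin{theorem}\label{uniqueness}
Let $\pi:(M',J')\to(M,J)$ be an almost complex blow-up along $Y$, and let $\sigma:\tilde M\to M$ be the one constructed in Theorem \ref{existence}. There is a unique pseudoholomorphic diffeomorphism $\hat\pi:M'\to\tilde M$ with $\sigma\circ\hat\pi=\pi$.
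\end{theorem}

\begin{proof}
The submanifold $E'=\pi^{-1}(Y)$ has real codimension $2$. It is the critical set of $\pi$, by Lemma \ref{injective} and because $\pi$ contracts the fibres. By Lemma \ref{zeros} it is almost complex on a dense subset, hence everywhere. At $p\in E'$ choose a complex tangent line which is transverse to $E'$ and on which the leading polynomial of the Jacobian $\delta_\pi$ is not zero. A small disc tangent to this line shows that $a(p)$ is the winding number of $\delta_\pi$ around $E'$. Thus $a$ is locally constant, and \eqref{normalform} holds along all of $E'$. Its leading coefficient is an isomorphism
$$\nu^{\otimes a}\cong\operatorname{Hom}(\det TM',\pi^*\det TM)|_{E'},$$
where $\nu$ is the normal bundle of $E'$.

Let $\ell$ be a line in a fibre $F\cong\PP^{r-1}(\C)$, and let $d=\deg\nu|_\ell$. The bundle $TE'/TF$ is trivial on $F$, so $\deg TM'|_\ell=r+d$. Therefore $ad=-(r+d)$, that is, $r=-(a+1)d$. On the other hand $a$ is at least the complex corank of $d\pi$, which is at least $r-1$. So $a=r-1$, and the corank is exactly $r-1$ along $E'$.

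It follows that the image of $d\pi_p$ is not contained in $TY$. Let $z$ be adapted defining functions near $\pi(p)$. After renumbering, $u=\pi^*z_1$ is a defining function of $E'$ near $p$. The pull-back of \eqref{adapted} shows that all $\pi^*z_j$ lie in $\I_{E'}$. By Lemma \ref{generators}, applied to $E'$, we get $\pi^*z_j=uw_j$ with $w_j$ smooth. So $\sigma^{-1}\circ\pi$ extends to a smooth map $\hat\pi$, which is pseudoholomorphic by continuity.

We have $\delta_\pi=(\delta_\sigma\circ\hat\pi)\,\delta_{\hat\pi}$. On $E'$ the left side vanishes to order $r-1$, and $\delta_\sigma\circ\hat\pi$ vanishes to order at least $r-1$. So $\delta_{\hat\pi}\neq0$ and $\hat\pi$ is a local diffeomorphism. It is injective off the nowhere dense set $E'$, hence injective. It embeds each fibre $\PP^{r-1}(\C)$ of $\pi$ in the corresponding fibre of $\sigma$, hence it is onto. Uniqueness follows from the density of $M'\setminus E'$.
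\end{proof}

\section{Examples}\label{sec-examples}

Let $\mu=(\mu_{jk})$ be a symmetric matrix of functions on $\C^n$ with $\mu(0)=0$. Near $0$, the fields
\begin{equation}\label{Jmu}
\bar L_j=\del_{\bar z_j}+\sum_k\mu_{jk}\,\del_{z_k}
\end{equation}
span the $(0,1)$-bundle of an almost complex structure $J_\mu$, which is compatible with the standard symplectic form. Since $\bar L_jz_k=\mu_{jk}$, the coordinates are adapted to the origin when all $\mu_{jk}$ lie in the ideal $(z_1,\dots,z_n)$. In the three examples below, $\mu_{11}$ is the only non-zero entry.

\begin{enumerate}
\item[I)] \emph{No finite order of vanishing of $N_J$ is sufficient.} Let $n\geq2$ and $\mu_{11}=\bar z_2^{\,k+1}$. Then $J_\mu$ has the same $k$-jet at $0$ as the standard structure, and its Nijenhuis tensor is $O(|z|^k)$. However
$$(\operatorname{ad}\bar L_2)^{k+1}\bar L_1=(k+1)!\,\del_{z_1}.$$
So there is no blow-up at $0$, and no modification with centre $0$.

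\item[II)] \emph{The blow-up exists, but the line condition fails in every chart.} Let $n\geq2$ and $\mu_{11}=z_1\bar z_2$. The coordinates are adapted, so the blow-up at $0$ exists. We have $[\bar L_2,\bar L_1]=z_1\del_{z_1}$. Thus on the dense set $z_1\neq0$ the image of the Nijenhuis tensor is the constant plane field $P$ tangent to the $z_1$-direction. In a chart with the line condition, the projection to $\PP^{n-1}(\C)$ is pseudoholomorphic, so this image is tangent to the complex lines through the origin. By continuity, $P$ would agree with the field of these lines on a punctured neighbourhood of $0$. This is impossible, since the latter field has no limit at $0$.

\item[III)] \emph{A curve can be blown up although none of its points can.} Let $n=3$ and $\mu_{11}=\bar z_2$. At every point the iterated brackets span $T^{0,1}\oplus\C\,\del_{z_1}$, so no point has a blow-up. The $z_1$-axis and the $z_3$-axis are both pseudoholomorphic curves. The bracket condition holds along the first and fails along the second.
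\end{enumerate}

\section{Almost K\"ahler metrics on blow-ups in dimension $4$}\label{sec-4}

\begin{theorem}\label{AK4}
Let $(M,J,\omega)$ be a compact almost K\"ahler $4$-manifold, and assume that the almost complex blow-up $\sigma:(\tilde M,\tilde J)\to(M,J)$ at $x$ exists. For all small $\varepsilon>0$, the class $\sigma^*[\omega]-\varepsilon\PD[E]$ contains a $\tilde J$-compatible symplectic form.
\end{theorem}

For a real $2$-form $\eta$, let $\eta^-$ be its anti-invariant part, that is, the sum of its $(2,0)$- and $(0,2)$-components. On an almost Hermitian $4$-manifold, anti-invariant forms are self-dual. We need a known linear fact (see \cite{L,DZ}), together with an estimate.

\begin{lemma}\label{linear}
On a compact almost Hermitian $4$-manifold there is a constant $C$ with the following property. If $\beta$ is anti-invariant and $L^2$-orthogonal to all closed anti-invariant forms, then there is an exact form $\eta$ with $\eta^-=\beta$ and $\|\eta\|_{C^0}\leq C\|\beta\|_{C^{0,1/2}}$.
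\end{lemma}

\begin{proof}
Consider $P\psi=(dd^*\psi)^-$, acting on anti-invariant forms. It is self-adjoint, and $\langle P\psi,\psi\rangle=\|d^*\psi\|^2$. Since $|\iota_\xi\psi|^2=\frac12|\xi|^2|\psi|^2$ for self-dual $\psi$, it is elliptic with scalar symbol. Its kernel consists of the coclosed, equivalently closed, anti-invariant forms. So $P\psi=\beta$ has a solution orthogonal to the kernel, and Schauder's estimate gives $\|\psi\|_{C^{2,1/2}}\leq C\|\beta\|_{C^{0,1/2}}$. Take $\eta=dd^*\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AK4}]
By Theorems \ref{main} and \ref{uniqueness}, $\tilde M$ is given by \eqref{model} for any adapted coordinates $z=(z_1,z_2)$ at $x$. Write \eqref{adapted} as $\dbar z=\alpha z$. Replace $z$ by $Gz$, where $G$ is a matrix function with $G(x)=\mathrm{id}$ and $\dbar G(x)=-\alpha(x)$. The new coordinates are adapted and satisfy $\dbar z=O(|z|^2)$. So $T^{0,1}M$ has a frame $\bar L_1,\bar L_2$ of the form \eqref{Jmu}, with $\mu$ not necessarily symmetric and $\mu=O(|z|^2)$. Let $\bar\theta^1,\bar\theta^2$ be the dual frame of $(0,1)$-forms.

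Let $\del_0,\dbar_0$ be the operators of the standard complex structure of the chart. Fix a cut-off function $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $\rho>0$ put
$$\Theta_\rho=\frac{i}{2\pi}\,\del_0\dbar_0\Big(\chi\big(|z|/\rho\big)\log\big(|z|^2/\rho^2\big)\Big)\qquad\text{on }M\setminus\{x\}.$$
As in the integrable case, $\Theta_\rho$ extends to a smooth closed form on $\tilde M$, which represents $-\PD[E]$ and restricts to the Fubini--Study form on $E$.

In the chart $z$, scaling gives $|\Theta_\rho|\leq C|z|^{-2}$ and $|\nabla\Theta_\rho|\leq C|z|^{-3}$. Here and below $C$ does not depend on $\rho$. Since $\Theta_\rho$ is of type $(1,1)$ for the standard structure, $h_\rho=\Theta_\rho(\bar L_1,\bar L_2)$ is a sum of products of an entry of $\mu$ and a coefficient of $\Theta_\rho$. Therefore
$$|h_\rho|\leq C,\qquad |dh_\rho|\leq C|z|^{-1},\qquad h_\rho=0\ \text{ for }|z|\geq\rho .$$
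Fix a $\tilde J$-Hermitian metric on $\tilde M$. Off $E$, the $(0,2)$-part of $\Theta_\rho$ is $(h_\rho\circ\sigma)\,\sigma^*(\bar\theta^1\wedge\bar\theta^2)$. The second factor is a fixed smooth form which vanishes at the points of $E$, so it is $O(|z|)$. As $d\sigma$ is bounded, on $\tilde M$ we obtain $|\Theta_\rho^-|\leq C\rho$ and $|\nabla\Theta^-_\rho|\leq C$. By interpolation,
$$\|\Theta^-_\rho\|_{C^{0,1/2}}\leq C\rho^{1/2}.$$

If $\psi$ is a closed anti-invariant form on $\tilde M$, then $\psi$ restricts to zero on the pseudoholomorphic curve $E$, and so
$$\langle\Theta_\rho^-,\psi\rangle=\int_{\tilde M}\Theta_\rho\wedge\psi=-\int_E\psi=0 .$$
Lemma \ref{linear} gives an exact form $\eta_\rho$ with $\eta^-_\rho=\Theta^-_\rho$ and $\|\eta_\rho\|_{C^0}\leq C\rho^{1/2}$. Fix $\rho$ so small that $\Theta=\Theta_\rho-\eta_\rho$ is positive on $TE$. Then $\Theta$ is closed and $\tilde J$-invariant, and it represents $-\PD[E]$.

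On the unit sphere bundle of $\tilde M$, the function $\sigma^*\omega(v,\tilde Jv)$ is non-negative and vanishes only for $v\in TE$. There $\Theta(v,\tilde Jv)>0$. By compactness $\sigma^*\omega+\varepsilon\Theta$ is positive for all small $\varepsilon>0$.
\end{proof}

\begin{rem}\label{tamed}
The last paragraph, applied to $\Theta_\rho$ itself, works in every dimension. It shows that if $M$ is compact and $\omega$ tames $J$, then $\sigma^*\omega+\varepsilon\Theta_\rho$ tames $\tilde J$ for small $\varepsilon>0$. By \cite[Theorem 1.1]{O}, a tamed almost complex structure on a closed $4$-manifold has a compatible symplectic form, in an unspecified class. This gives a second proof that $\tilde M$ is almost K\"ahler in dimension $4$.
\end{rem}

\section{Blow-ups of almost K\"ahler manifolds of dimension at least $6$}\label{sec-2n}

Let $n\geq3$. If $\Theta$ is a closed $J$-invariant $2$-form, then it vanishes on pairs of $(0,1)$-vectors. Evaluating $d\Theta=0$ on $(0,1)$-fields $A,B,C$ gives the well-known identity
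\begin{equation}\label{cyclic}
\Theta([A,B],C)+\Theta([B,C],A)+\Theta([C,A],B)=0 .
\end{equation}
Only the $(1,0)$-parts of the brackets contribute to it.

We shall use two standard facts (see \cite{MS}). By Darboux's theorem, a small ball around $0\in\C^n$, with any symplectic form, can be identified with a neighbourhood of $x$ in $(M,\omega)$. A compatible almost complex structure given near a compact subset of $M$ extends to a compatible one on $M$, after shrinking the neighbourhood.

In both constructions the coordinates $z$ will be adapted. On the blow-up we use the chart $z_1=u$, $z_j=uw_j$, and we denote by $e\in E$ the point $u=0$, $w=0$. We write $\Theta_{a\bar b}=\Theta(\del_a,\del_{\bar b})$, where $\del_1=\del_u$ and $\del_j=\del_{w_j}$ for $j\geq2$. The $w_2$-direction is a $\tilde J$-complex line in $T_eE$. So a real form with $\Theta_{2\bar2}(e)=0$ cannot be compatible with $\tilde J$.

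\begin{theorem}\label{local-failure}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n\geq6$ and let $x\in M$. There is an $\omega$-compatible $J$, real analytic near $x$, such that the blow-up at $x$ exists and some point of $E$ has no neighbourhood with a $\tilde J$-compatible symplectic form.
\end{theorem}

\begin{proof}
In a Darboux chart take $J_\mu$ as in \eqref{Jmu}, with $\mu_{12}=\mu_{21}=z_1\bar z_3$ and all other entries zero, and extend it to $M$. The coordinates are adapted. On the $z_1$-axis,
$$[\bar L_1,\bar L_2]=0,\qquad[\bar L_2,\bar L_3]=-z_1\del_{z_1},\qquad[\bar L_3,\bar L_1]=z_1\del_{z_2}.$$
Let $\Theta$ be a closed $\tilde J$-invariant form near $e$. By \eqref{cyclic}, $\Theta(\del_{z_2},\del_{\bar z_2})=\Theta(\del_{z_1},\del_{\bar z_1})$ on the punctured axis. There $\del_u=\del_{z_1}$ and $\del_{w_2}=u\,\del_{z_2}$, so $\Theta_{2\bar2}=|u|^2\Theta_{1\bar1}$. Letting $u\to0$ gives $\Theta_{2\bar2}(e)=0$.
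\end{proof}

Under the line condition there is no local obstruction of this kind. The projection to $\PP^{n-1}(\C)$ is then pseudoholomorphic, and adding the pull-back of the Fubini--Study form to $\sigma^*\omega$ gives a compatible form near $E$. We now show that there is a global obstruction.

\begin{theorem}\label{global-failure}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n\geq6$ and let $x\in M$. There is an $\omega$-compatible $J$ which satisfies the line condition at $x$ and whose blow-up at $x$ has no compatible symplectic form.
\end{theorem}

\begin{proof}
\emph{Construction of $J$.} We may assume that, on a small ball around $x=0\in\C^n$, $\omega$ is the K\"ahler form
$$\omega=i\,\del_0\dbar_0\big(|z|^2+\re(z_1)\,|z_2|^2\big).$$
Choose $\rho>0$ such that the ball contains the disc $D=\{(z_1,0,\dots,0)\mid|z_1|\leq\rho\}$. Let $R=\sum z_j\del_{z_j}$. For $z\neq0$, let $H$ be the orthogonal complement of $R$ among the standard $(1,0)$-vectors, with respect to the K\"ahler metric. For $z_1\neq0$, let $e_1=R/|R|,e_2,\dots,e_n$ be the unitary frame obtained from $R,\del_{z_2},\dots,\del_{z_n}$ by the Gram--Schmidt process.

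Let $b(s)=\exp(-1/s-1/(\rho^2-s))$ for $0<s<\rho^2$, and $b(s)=0$ otherwise. Let $\kappa(s)$ be a smooth function which is zero for $s\leq\rho^2$ and positive for $s>\rho^2$. Near $D$ put
$$\tau=b(|z_1|^2)\,\bar z_2\bar z_3,\qquad m=-\frac{\bar R\tau}{1+\tau+R\tau},\qquad m'=\kappa(|z_1|^2)\,\bar z_3 .$$
For $z_1\neq0$ we define $J$ by the $(0,1)$-frame
$$\bar L_1=\bar e_1+m\,e_1+m'e_2,\qquad\bar L_2=\bar e_2+m'e_1,\qquad\bar L_j=\bar e_j\quad(j\geq3).$$
The coefficient matrix is symmetric and vanishes on $D$, so $J$ is $\omega$-compatible near $D$. For $|z_1|<\rho$ the $(0,1)$-bundle is
$$\C(\bar R+mR)\oplus\bar H .$$
This is the graph, over the standard $(0,1)$-bundle, of the tensor $m\,\omega(R,\bar R)^{-1}\,\omega(R,\cdot)\otimes R$. Since $m$ is flat at $0$, the tensor is smooth and flat at $0$. Hence $J$ is smooth on a neighbourhood of $D$, and $J-i$ is flat at $0$. In particular the coordinates $z$ are adapted. We extend $J$ to $M$.

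\emph{The line condition.} The map $\Psi(z)=(1+\tau(z))z$ is a diffeomorphism near $0$ which preserves each complex line through $0$. By the choice of $m$, the field $\bar R+mR$ annihilates the components of $\Psi$. So $\Psi_*J=i$ on these lines. The differential of $z\mapsto[z]\in\PP^{n-1}(\C)$ kills $R$ and $\bar R$, and maps $\bar H$ to $(0,1)$-vectors. So this map is $J$-holomorphic near $0$. Since $[\Psi(z)]=[z]$, we also have $\Psi_*J=i$ on the quotients. Thus the line condition holds in the coordinates $\Psi$.

Now let $\Theta$ be a closed real $\tilde J$-invariant $2$-form on the blow-up. We shall prove that $\Theta_{2\bar2}(e)=0$. We write $\omega$ for $\sigma^*\omega$. Its potential in the chart $(u,w)$ is $|u|^2(1+|w|^2+\re(u)|w_2|^2)$. On the disc $\tilde D=\{w=0,\ |u|\leq\rho\}$ we therefore have
\begin{equation}\label{omegaD}
\omega_{1\bar1}=i,\qquad\omega_{1\bar2}=\omega_{1\bar3}=0,\qquad\omega_{2\bar2}=i|u|^2(1+\re u),\qquad\omega_{3\bar3}=i|u|^2 .
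\end{equation}
The function $f=\Theta_{1\bar1}/\omega_{1\bar1}$ is real and smooth near $\tilde D$.

\emph{Step 1: for $0<|u|<\rho$ and $w$ small,}
\begin{equation}\label{mixed}
\Theta_{1\bar2}=f\omega_{1\bar2}\ \text{ on }\{w_3=0\},\qquad\Theta_{1\bar3}=f\omega_{1\bar3}\ \text{ on }\{w_2=0\}.
\end{equation}
Here $R=u\del_u$ and $m=c\,\bar w_2\bar w_3$, where
$$c=-\bar u^2\,\frac{2b(s)+sb'(s)}{1+\tau+R\tau},\qquad s=|u|^2 .$$
The function $2b+sb'$ is real analytic and not identically zero on $(0,\rho^2)$, so its zeros are isolated. The fields $B_j=\del_{\bar w_j}-(\omega_{1\bar j}/\omega_{1\bar1})\del_{\bar u}$ are sections of $\bar H$. Where $m=0$ we have $J=i$, and the brackets of $\bar R,B_2,B_3$ are of type $(0,1)$ because $i$ is integrable. At such points, \eqref{cyclic} for $\bar R+mR,B_2,B_3$ reads
$$(B_3m)\,\Theta(R,B_2)=(B_2m)\,\Theta(R,B_3).$$
On $\{w_3=0\}$ we have $B_2m=0$ and $B_3m=c\,\bar w_2$. So $\Theta(R,B_2)$ vanishes on a dense subset of this hypersurface, hence on all of it. This is the first identity in \eqref{mixed}. The second follows by exchanging the indices $2$ and $3$.

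\emph{Step 2: $\Theta_{2\bar2}-f\omega_{2\bar2}$ is constant on $\tilde D$.} Let $j\in\{2,3\}$ and $0<|u|<\rho$. On the hypersurface where \eqref{mixed} gives $\Theta_{1\bar j}$, we have $J=i$, so $\Theta(\del_u,\del_{w_j})=0$ there. The $w_j$-direction is tangent to this hypersurface. Hence $d\Theta(\del_u,\del_{w_j},\del_{\bar w_j})=0$ becomes $\del_u\Theta_{j\bar j}=\del_{w_j}\Theta_{1\bar j}$ at $w=0$. The same holds for $\omega$. Using \eqref{mixed} and $\omega_{1\bar j}=0$ on $\tilde D$, we get
$$\del_u\Theta_{j\bar j}=\del_{w_j}(f\omega_{1\bar j})=f\,\del_u\omega_{j\bar j}.$$
Since $f$, $i\Theta_{j\bar j}$ and $i\omega_{j\bar j}$ are real, this says that $d\Theta_{j\bar j}=f\,d\omega_{j\bar j}$ as forms on $\tilde D$. So $df\wedge d\omega_{j\bar j}=0$ on $\tilde D$ for $j=2,3$. By \eqref{omegaD}, $d\omega_{2\bar2}$ and $d\omega_{3\bar3}$ are independent when $u\notin\R$. Thus $f$ is constant on $\tilde D$, and so is $\Theta_{2\bar2}-f\omega_{2\bar2}$.

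\emph{Step 3: the constant is zero.} Consider a point with $w=0$ and with $|u|$ slightly larger than $\rho$. Near it $m\equiv0$, and at it $m'=0$. The K\"ahler metric is diagonal on the $z_1$-axis, so each $e_j$ is a multiple of $\del_{z_j}$ at this point. Therefore $\bar e_1m'=\bar e_2m'=0$ and $\lambda=\bar e_3m'\neq0$. Modulo $(0,1)$-vectors,
$$[\bar L_1,\bar L_2]\equiv0,\qquad[\bar L_2,\bar L_3]\equiv-\lambda e_1,\qquad[\bar L_3,\bar L_1]\equiv\lambda e_2 .$$
By \eqref{cyclic}, $\Theta(e_2,\bar e_2)=\Theta(e_1,\bar e_1)$, that is, $\Theta_{2\bar2}=f\omega_{2\bar2}$. By continuity this holds for $|u|=\rho$, and by Step 2 it holds on all of $\tilde D$.

Since $\omega_{2\bar2}(e)=0$, we conclude that $\Theta_{2\bar2}(e)=0$. So $\Theta$ is not compatible with $\tilde J$.
\end{proof}

\end{document}
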